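\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Ergodicity on $\SU(3)$-character varieties]
{An elementary proof of ergodicity on the $\SU(3)$-character varieties of the one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group of the one-holed torus acts on each relative $\SU(3)$-character variety of that surface. Goldman, Lawton and Xia proved that all these actions are ergodic. We give a short proof which needs neither invariant theory nor parabolic bundles. It rests on a description of the solutions of $aba\inv b\inv=c$ by triangles in the plane.
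\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact oriented surface with nonempty boundary, with fundamental group $\pi$ and mapping class group $\Gamma$. Let $K$ be a compact Lie group, and assign a conjugacy class in $K$ to each boundary component. The representations $\pi\to K$ with these boundary values, taken up to conjugation, form a \emph{relative character variety}. Its smooth part is symplectic \cite{Go84,Go97}, and $\Gamma$ preserves the associated measure $\mu$.

Goldman \cite{Go97} conjectured that this action is ergodic, and proved it for groups whose simple factors are locally $\SU(2)$. Goldman and Xia \cite{GX11} later shortened the proof for $\SU(2)$. Pickrell and Xia \cite{PX02,PX03} treated general $K$, but for the one-holed torus their method gives only almost every boundary value. For $\SU(3)$, Goldman, Lawton and Xia \cite{GLX} obtained every boundary value.

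From now on $\Sigma$ is the one-holed torus and $K=\SU(3)$. The variety with boundary value $c\in K$ is $\M_c=\kappa\inv(c)/K_c$, where $K_c$ is the centralizer of $c$ and $\kappa$ is the commutator map
\begin{align*}
K\times K&\xrightarrow{~\kappa~}K\\
(a,b)&\longmapsto aba\inv b\inv.
\end{align*}

\begin{thm}[Goldman--Lawton--Xia]\label{thm:main}
For every $c\in\SU(3)$, the group $\Gamma$ acts ergodically on $(\M_c,\mu)$.
\end{thm}

The proof in \cite{GLX} is the only earlier one we know that covers every $c$. It draws on two substantial theories. Connectedness of the smooth part of $\M_c$ comes from the moduli of parabolic bundles \cite{BR89}. Local transitivity comes from Lawton's generators for the invariants of two $3\times3$ matrices \cite{La07}, by way of Goldman's Hamiltonian flows \cite{Go86}. We replace both by linear algebra in $\C^3$.

Here is the idea. Let $d_i$ be the eigenvalues of $a$, and let $x_i$ be the diagonal entries of $I-c\inv$ in an eigenbasis of $a$. The equation $\kappa(a,b)=c$ can be solved for $b$ exactly when the three numbers $d_ix_i$ close up to a triangle. Its side lengths $|x_i|$ depend only on the eigenlines of $a$. So the eigenlines determine the eigenvalues up to finitely many choices, and almost all of $\kappa\inv(c)$ is parametrized by tori over a connected open set of flags. The Dehn twist $(a,b)\mapsto(a,ba)$ translates these tori, and a symmetry of order three shows that almost every translation is ergodic. A rank computation then shows that invariant functions are locally constant.

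The general plan of passing from Dehn twists to flows is due to Goldman \cite{Go97}, and is also followed in \cite{PX02,GX11,GLX}. The device of moving the flows of one twist by powers of the other is taken from \cite[\S2.1]{PX02}. That paper also shows, in its Appendix B, that $\kappa(a,b)=c$ has a solution with $a$ in any prescribed maximal torus; our triangles make this explicit for $\SU(3)$. The case $c=\omega^{\pm1}I$, with $\omega^3=1\neq\omega$, is handled essentially as in \cite{GLX}. Apart from the definition of $\mu$, our proof assumes no result of these papers.

\section*{Notation and terminology}

Write $I$ for the identity matrix, $\omega=e^{2\pi\sqrt{-1}/3}$, and $N^*$ for the conjugate transpose of $N$. Let $T\subset K$ be the diagonal torus and $\fk$ the Lie algebra of $K$. The centralizers of $a$ in $K$ and $\fk$ are $K_a$ and $\fk_a$. Define an $\R$-linear map from $3\times3$ matrices to $\fk$ by
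\[
F(N):=N-N^*-\tfrac13\Tr(N-N^*)\,I .
\]
``Analytic'' means real analytic. Null sets in a manifold are Lebesgue null sets, and invariance of a measurable function means invariance almost everywhere. We use repeatedly that an analytic function on a connected manifold either vanishes identically or has a null zero set.

\section{Character varieties and the mapping class group}\label{sec:char}

Choose free generators $\alpha,\beta$ of $\pi$ represented by simple loops meeting once. Representations with boundary value $c$ are then points of $R_c:=\kappa\inv(c)$. Up to inversion, the Dehn twists along $\alpha$ and $\beta$ act on $R_c$ by
\[
\tau_\alpha(a,b)=(a,ba),\qquad \tau_\beta(a,b)=(ab,b).
\]
The exchange $(a,b)\mapsto(b,a)$ maps $R_c$ to $R_{c\inv}$ and interchanges the two twists.

A pair is \emph{irreducible} if its members have no common eigenvector, or equivalently no common invariant subspace other than $0$ and $\C^3$. Let $R_c^\irr\subseteq R_c$ be the set of irreducible pairs. After identifying tangent spaces with $\fk$ by translations, the differential of $\kappa$ at $(a,b)$ is
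\[
(X,Y)\longmapsto\big(\Ad(b\inv)-1\big)X+\big(1-\Ad(a\inv)\big)Y .
\]
The orthogonal complement of its image is $\fk_a\cap\fk_b$, which vanishes at irreducible pairs by Schur's lemma. Hence $R_c^\irr$ is an analytic manifold of dimension $8$. The group $K_c/\langle\omega I\rangle$ acts freely on it.

For $c\neq I$, the measure $\mu$ is the symplectic volume on the manifold $R_c^\irr/K_c$, extended by zero to $\M_c$. So a set is $\mu$-null exactly when its preimage in $R_c^\irr$ is null. For $c=I$, the space $\M_c$ is the quotient of $T\times T$ by the Weyl group, and the null sets are those of Haar measure. These are the measure classes used in \cite{GLX}, and they are all we need to know about $\mu$.

\section{Regular and generic elements}

An element $a\in K$ is \emph{regular} if its eigenvalues are distinct. Then $K_a$ is a torus, and every matrix commuting with $a$ is a polynomial in $a$ of degree at most two. Put
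\[
R_c^\circ:=\{(a,b)\in R_c^\irr : a\text{ is regular}\}.
\]

\begin{lem}\label{lem:conull}
The open set $R_c^\circ$ is conull in $R_c^\irr$.
\end{lem}

\begin{proof}
Two planes in $\C^3$ contain a common line, so every irreducible pair has a regular member. Suppose that $(a,b)\in R_c^\irr$ and $a$ is not regular. Then $b$ is regular, and so is $ab$, because $(a,ab)$ is also irreducible. The connected set $aK_b\times\{b\}$ lies in $R_c^\irr$ and joins $(a,b)$ to $(ab,b)\in R_c^\circ$. Thus the discriminant of the characteristic polynomial of $a$ vanishes identically on no component of $R_c^\irr$. Its zero set is therefore null.
\end{proof}

Call $d\in T$ \emph{generic} if $\chi(d)\neq1$ for every nontrivial character $\chi$ of $T$. Almost every $d$ is generic, and translation by a generic element is ergodic on $T$ \cite[Chapter 1]{Wa82}.

\section{Flags and triangles}

In this section $c\neq I$. A \emph{flag} is an ordered triple $\ell$ of mutually orthogonal lines in $\C^3$. Flags form the connected analytic manifold $\Fl=K/T$. If the unit vectors $e_1,e_2,e_3$ span the lines of $\ell$, set
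\[
x_i=x_i(\ell):=e_i^*(I-c\inv)e_i .
\]
Let $a\in K$ satisfy $ae_i=d_ie_i$. The equation $\kappa(a,b)=c$ says that $bab\inv=c\inv a$. The characteristic polynomial of an element of $K$ is $\lambda^3-y\lambda^2+\bar y\lambda-1$, where $y$ is its trace, so the trace determines the conjugacy class. Hence a solution $b\in K$ exists if and only if $\Tr(a-c\inv a)=0$, that is,
\begin{equation}\label{eq:triangle}
d_1x_1+d_2x_2+d_3x_3=0 .
\end{equation}
Let $U\subseteq\Fl$ be the open set on which $|x_1|,|x_2|,|x_3|$ satisfy the three strict triangle inequalities.

\subsection{Nondegenerate triangles}

\begin{prop}\label{prop:connected}
The set $U$ is dense and connected.
\end{prop}

\begin{proof}
Let $v_1,v_2,v_3$ be orthonormal eigenvectors of $c\inv$, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$. Since $c\neq I$ and $\det c=1$, we may assume that $\lambda_2,\lambda_3\neq1$. The sum $S=x_1+x_2+x_3=\sum_m(1-\lambda_m)$ does not depend on $\ell$. The function $q(y)=|S-y|^2-|y|^2$ is real affine on $\C$. Using $\lambda_1=\overline{\lambda_2\lambda_3}$, we find
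\[
q(1-\lambda_1)=|2-\lambda_2-\lambda_3|^2-|1-\lambda_2\lambda_3|^2
=4(1-\operatorname{Re}\lambda_2)(1-\operatorname{Re}\lambda_3)>0 .
\]
The same identity gives $q(1-\lambda_2)\geq0$ and $q(1-\lambda_3)\geq0$. Now
\[
x_i=\sum_m|v_m^*e_i|^2(1-\lambda_m)
\]
is a convex combination. So if $e_i$ is not orthogonal to $v_1$, then $q(x_i)>0$, which means that $|x_i|<|x_j+x_k|$ for $\{i,j,k\}=\{1,2,3\}$.

Thus $U$ contains every flag with no line orthogonal to $v_1$. These flags form the complement of three closed submanifolds of real codimension two, which is dense and connected. The same then holds for $U$.
\end{proof}

\begin{prop}\label{prop:nondegenerate}
Let $(a,b)\in R_c$, and let $\ell$ be a flag of eigenlines of $a$. Then $\ell\in U$ if and only if $(a,b)\in R_c^\circ$.
\end{prop}

\begin{proof}
Put $z_i=d_ix_i$. These numbers have sum zero, so $\ell\in U$ exactly when they span $\C$ over $\R$. With $b_{ij}=e_i^*be_j$, we have
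\begin{equation}\label{eq:average}
z_i=e_i^*(a-bab\inv)e_i=\sum_j|b_{ij}|^2(d_i-d_j).
\end{equation}
If $a$ is not regular, all the differences $d_i-d_j$ lie on one real line through $0$, and so do the $z_i$. If $a$ is regular and the pair is reducible, some $e_i$ is an eigenvector of $b$, and $z_i=0$. In both cases $\ell\notin U$.

Conversely, let $(a,b)\in R_c^\circ$, and suppose that a nonzero $\R$-linear map $L\colon\C\to\R$ kills every $z_i$. Let $J$ be the set of indices maximizing $L(d_i)$. By \eqref{eq:average}, $b_{ij}=0$ whenever $i\in J$ and $j\notin J$. The span of $\{e_i:i\in J\}$ is therefore invariant under $b^*=b\inv$ and under $a$, so $J=\{1,2,3\}$. Then $d_1,d_2,d_3$ are three distinct collinear points of the unit circle, which is impossible.
\end{proof}

\subsection{Triangle charts}

For $\ell\in U$, call a solution $d=\diag(d_1,d_2,d_3)\in T$ of \eqref{eq:triangle} \emph{positive} if the triangle with successive sides $d_1x_1,d_2x_2,d_3x_3$ runs counterclockwise. Cyclic permutations of the indices preserve the orientation, and transpositions reverse it. A counterclockwise triangle is determined up to rotation and translation by its side lengths. So there are exactly three positive solutions $d,\omega d,\omega^2d$. By the law of cosines they are locally analytic in $\ell$, and by Proposition~\ref{prop:nondegenerate} they are regular.

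On a small connected open set $V\subseteq U$, choose analytically
\begin{itemize}
\item a positive solution $d=d(\ell)$;
\item an element $g=g(\ell)\in K$ whose columns span the lines of $\ell$;
\item an element $h=h(\ell)\in K$ with $c\inv gdg\inv=hdh\inv$.
\end{itemize}
The last choice is possible because $c\inv gdg\inv$ is conjugate to the regular element $d$. Define the \emph{triangle chart}
\begin{align*}
V\times T&\xrightarrow{~\Phi~}R_c^\circ\\
(\ell,t)&\longmapsto(gdg\inv,\ htg\inv).
\end{align*}

\begin{lem}\label{lem:chart}
For small $V$, the map $\Phi$ is a diffeomorphism onto an open set. Such open sets cover $R_c^\circ$, and
\begin{equation}\label{eq:twist}
\tau_\alpha\big(\Phi(\ell,t)\big)=\Phi\big(\ell,\,t\,d(\ell)\big).
\end{equation}
\end{lem}

\begin{proof}
For $a=gdg\inv$, the solutions of $bab\inv=c\inv a$ in $K$ form the set $hTg\inv$. The eigenlines and eigenvalues of a regular matrix vary smoothly. So for $(a',b')\in R_c^\circ$ near $\Phi(\ell,t)$, the matrix $a'$ has a flag $\ell'$ of eigenlines near $\ell$, and its eigenvalues form the positive solution $d(\ell')$. The map $(a',b')\mapsto\big(\ell',h(\ell')\inv b'g(\ell')\big)$ is then a smooth local inverse of $\Phi$. Moreover, $\Phi$ is injective once no two flags in $V$ differ by a reordering.

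Given $(a,b)\in R_c^\circ$, the eigenlines of $a$ form a flag in $U$ by Proposition~\ref{prop:nondegenerate}. Ordering them so that the eigenvalues form a positive solution puts $(a,b)$ in a chart. Finally, $ba=htdg\inv$ gives \eqref{eq:twist}.
\end{proof}

\section{The Dehn twists}

In this section $c$ is not central.

\begin{prop}\label{prop:generic}
In every triangle chart, $d(\ell)$ is generic for almost every $\ell$.
\end{prop}

\begin{proof}
The three positive solutions have the same cube, so $\delta(\ell):=d(\ell)^3$ defines an analytic map on all of $U$. Suppose that the proposition fails. There are countably many characters, so some nontrivial $\chi$ satisfies $\chi\circ\delta=1$ on a set of positive measure. By Proposition~\ref{prop:connected}, this holds on all of $U$.

Let $\sigma$ be the cyclic permutation of indices, acting on $U$ and on $T$. Since $\delta\circ\sigma=\sigma\circ\delta$, we also have $\chi\circ\sigma\circ\delta=1$. On the rank two lattice of characters, $\sigma$ acts as a rotation of order three. Hence $\chi$ and $\chi\circ\sigma$ are independent, and their common kernel is finite. It follows that $\delta$ is constant, so $d(\ell)$ is constant on $V$.

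Thus one regular $d$ solves \eqref{eq:triangle} on an open subset of $\Fl$, and by analyticity on all of $\Fl$. Apply this to a flag of eigenlines of $c$, and to the same flag with its first two lines exchanged. Subtraction gives $(d_1-d_2)(x_1-x_2)=0$, so $c$ has equal eigenvalues on those two lines. The order of the eigenlines was arbitrary, so $c$ is central, a contradiction.
\end{proof}

\begin{cor}\label{cor:flows}
Let $f$ be a bounded measurable function on $R_c^\irr$ invariant under $\tau_\alpha$ and $\tau_\beta$.
\begin{enumerate}
\item In every triangle chart, $f$ agrees almost everywhere with a function of $\ell$ alone.
\item The function $f$ is invariant under $(a,b)\mapsto(\omega a,b)$ and, for each $\eta\in\C$, under the flow
\[
\phi^\eta_s(a,b):=\big(a\exp(sF(\eta b)),\,b\big)\qquad(s\in\R).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{eq:twist}, Proposition~\ref{prop:generic} and Fubini's theorem.

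Let $\zeta(a)$ denote either $\omega I$ or $\exp(sF(\eta a))$. This is an element of $K$ and a polynomial in $a$, so $(a,b)\mapsto(a,b\zeta(a))$ is a diffeomorphism of $R_c^\irr$. In a triangle chart it reads $(\ell,t)\mapsto\big(\ell,t\,\zeta(d(\ell))\big)$. By (1) and Lemma~\ref{lem:conull}, it preserves $f$. Exchanging $a$ with $b$, and $c$ with $c\inv$, gives (2).
\end{proof}

\section{Infinitesimal transitivity}

\begin{prop}\label{prop:span}
Let $(a,b)\in R_c^\circ$. Let $E\subseteq\fk$ be the real span of
\[
F(\eta ba^k)\quad(\eta\in\C,\ k=0,1,2)
\qquad\text{and}\qquad
a\inv Xa-X\quad(X\in\fk_c).
\]
Then $\dim E\geq6$.
\end{prop}

\begin{proof}
Work in an orthonormal eigenbasis of $a$. Since $a$ is regular, $E$ contains $F(bD)$ for every complex diagonal matrix $D$. These matrices $D$ form a real vector space of dimension $6$, so we are done if $D\mapsto F(bD)$ is injective.

Suppose instead that $N=bD_0$ is nonzero and $F(N)=0$. Then $N-N^*$ is scalar, so $N^*N=NN^*$. This says that $D_0^*D_0$ commutes with $b$. It also commutes with $a$, so it is scalar. After rescaling by a positive number, $D_0$ and $N$ are unitary. The pair $(a,N)$ is irreducible, and $aNa\inv N\inv=c$. Because $N-N\inv$ is scalar, $N$ has at most two eigenvalues. Hence
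\[
N=\lambda I+\nu uu^*
\]
for a unit vector $u$ and nonzero scalars $\lambda,\nu$. Irreducibility forces every coordinate of $u$ to be nonzero. Changing the phases of the basis vectors, we may assume that all $u_i>0$.

We now find one more element of $E$. Choose a unit vector $v$ orthogonal to $u$ and $au$, and put $w=a\inv v$. Both $v$ and $w$ are orthogonal to $u$, so $N$ multiplies both by $\lambda$. Therefore $cv=aNa\inv N\inv v=v$. It follows that $X=\sqrt{-1}\,(vv^*-\frac13I)$ lies in $\fk_c$, and
\[
Y:=a\inv Xa-X=\sqrt{-1}\,(ww^*-vv^*)\in E .
\]
The unit vectors $w$ and $\bar v$ are both orthogonal to the independent vectors $u$ and $a\inv u=\overline{au}$. So $ww^*=\overline{vv^*}$, and $Y$ is real and skew-symmetric. Also $Yu=0$. Finally $Y\neq0$, because $v$ is orthogonal to $u$ and hence is not an eigenvector of $a$. Consequently there is a real $r\neq0$ such that $Y_{ij}=ru_k$ for each cyclic permutation $(i,j,k)$ of $(1,2,3)$.

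Consider the $\R$-linear map $(D,s)\mapsto F(ND)-sY$, with $D$ diagonal and $s\in\R$. Its domain has dimension $7$ and its image lies in $E$. Let $(D,s)$ be in its kernel, and write $\nu D=\diag(p_1,p_2,p_3)$. The $(i,j)$ entries give
\[
p_j-\bar p_i=sr\,\frac{u_k}{u_iu_j}
\]
for each cyclic $(i,j,k)$. Adding the real parts of these three equations gives $s=0$. Then $p_2=\bar p_1$, $p_3=\bar p_2$ and $p_1=\bar p_3$, so $p_1=p_2=p_3\in\R$. The kernel has dimension at most $1$, and therefore $\dim E\geq6$.
\end{proof}

\section{Central fibers of $\kappa$}

\begin{prop}\label{prop:central}
If $c$ is central, then $\langle\tau_\alpha,\tau_\beta\rangle$ acts ergodically on $\M_c$.
\end{prop}

\begin{proof}
Let $c=I$, and lift an invariant function to $T\times T$. Almost every element of $T$ is generic. So invariance under $\tau_\alpha$ makes the function independent of $b$ almost everywhere, and invariance under $\tau_\beta$ makes it independent of $a$. It is therefore constant almost everywhere.

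Let $c=\epsilon I$ with $\epsilon=\omega^{\pm1}$, so that $ab=\epsilon ba$. If $e$ is a unit eigenvector of $a$ with eigenvalue $\lambda$, then $e,be,b^2e$ is an orthonormal eigenbasis with eigenvalues $\lambda,\epsilon\lambda,\epsilon^2\lambda$. From $\det a=1$ we get $\lambda^3=1$, so we may choose $e$ with $\lambda=1$. The vector $b^3e$ is a multiple of $e$, and $\det b=1$ gives $b^3e=e$. This determines both matrices in the chosen basis, so $\M_c$ is a point.
\end{proof}

\section{Ergodicity}

Theorem~\ref{thm:main} is contained in the following statement.

\begin{thm}
For every $c\in K$, the group $\langle\tau_\alpha,\tau_\beta\rangle$ acts ergodically on $(\M_c,\mu)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:central} we may assume that $c$ is not central. Lift the indicator function of an invariant measurable set to a function $f$ on $R_c^\irr$. It is invariant under $\tau_\alpha$, $\tau_\beta$ and conjugation by $K_c$.

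Fix $(a,b)\in R_c^\circ$, and consider the smooth vector fields $Z$ near $(a,b)$ such that $Zf=0$ in the sense of distributions. They form a module over the smooth functions, and include the generator of any flow preserving $f$. By Corollary~\ref{cor:flows} and the invariance of $f$, they include the generators of:
\begin{itemize}
\item the translations of $T$ in a triangle chart, which span a plane and do not move the first coordinate $a$;
\item the flows $\tau_\alpha^{-k}\circ\phi^\eta_s\circ\tau_\alpha^k$, which move $a$ with velocity $aF(\eta ba^k)$;
\item conjugation by $\exp(sX)$ for $X\in\fk_c$, which moves $a$ with velocity $a(a\inv Xa-X)$.
\end{itemize}
By Proposition~\ref{prop:span}, their values at $(a,b)$ span a space of dimension at least $2+6=8$, which is the whole tangent space. So the module contains the coordinate vector fields near $(a,b)$. All first partial derivatives of $f$ vanish there, and $f$ is almost everywhere constant near $(a,b)$.

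Hence $f$ agrees almost everywhere on $R_c^\circ$ with a locally constant function $f_0$. This function is constant on each torus $\{a\}\times bK_a$, and $f_0(\omega a,b)=f_0(a,b)$ by Corollary~\ref{cor:flows}(2). A flag $\ell\in U$ determines its positive solution up to a power of $\omega$. Therefore $f_0(\Phi(\ell,t))$ depends only on $\ell$, and not on $t$ or on the chart. It defines a locally constant function on $U$, which is constant by Proposition~\ref{prop:connected}. Since the charts cover the conull set $R_c^\circ$, the function $f$ is constant almost everywhere.
\end{proof}

\begin{rem}
Conjugation by $K_c$ was needed only in the second case of Proposition~\ref{prop:span}, where $c$ was shown to fix a nonzero vector. So if $c$ is not central and does not have $1$ as an eigenvalue, the two twists are ergodic on $R_c=R_c^\irr$ itself, before passing to the quotient. Pickrell and Xia \cite[Corollary 2.1.7]{PX02} proved this for almost every $c$.
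\end{rem}

\end{document}
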